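\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\tW}{\widetilde W}
\newcommand{\tX}{\widetilde X}
\newcommand{\uV}{\underline V}
\newcommand{\uS}{\underline S}

\title{Uniform and almost sure asymptotics\\ for the near-critical branching random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $W_{n,\beta}$ be the partition function of a branching random walk in the boundary case. Pain proved that, along any deterministic sequence $\beta_n\to1$, it converges in probability after normalization to the limit of the derivative martingale. On the weak disorder side, his proof needs a moment of order larger than one. We remove this assumption and show that the convergence is uniform over every shrinking neighbourhood of $\beta=1$. We also find an almost sure equivalent of $W_{n,\beta}-W_{n,1}$, valid as $n\to\infty$ and $\beta\uparrow1$ at arbitrary relative speeds. It gives the almost sure form of Madaule's theorem on the left derivative of the additive martingale limit. It also gives an integral test for almost sure convergence in Pain's theorem, with a threshold at $1-\beta_n\sim(2\log\log n/\sigma^2n)^{1/2}$. Corresponding results hold for trajectories under the Gibbs measure.
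\end{abstract}

\section{Introduction and main results}

\subsection{Definitions and assumptions}

A branching random walk starts from one particle at $0$. At each generation, every particle is replaced by a family, possibly empty or infinite, whose displacements form an independent copy of a given point process. For a particle $z$ of the genealogical tree $\T$, we write $|z|$ for its generation, $V(z)$ for its position and $z_i$ for its ancestor in generation $i$, and we put $\uV(z)=\min_{i\le|z|}V(z_i)$. Let $\sF_n$ be the $\sigma$-algebra of the first $n$ generations. The partition function, its exponential growth rate in mean, and the additive martingale are
\[
W_{n,\beta}=\sum_{|z|=n}\e^{-\beta V(z)},\qquad \Psi(\beta)=\log\E[W_{1,\beta}],\qquad \tW_{n,\beta}=\e^{-n\Psi(\beta)}W_{n,\beta}.
\]

Two assumptions are in force everywhere. The first says that the process is supercritical and in the boundary case:
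\begin{equation}\label{H1}
\E\Big[\sum_{|z|=1}1\Big]>1,\qquad \E\Big[\sum_{|z|=1}\e^{-V(z)}\Big]=1,\qquad \E\Big[\sum_{|z|=1}V(z)\e^{-V(z)}\Big]=0.
\end{equation}
With $X=W_{1,1}$ and $\tX=\sum_{|z|=1}V(z)_+\e^{-V(z)}$, the second is
\begin{equation}\label{H2}
\sigma^2:=\E\Big[\sum_{|z|=1}V(z)^2\e^{-V(z)}\Big]\in(0,\infty),\qquad \E\big[X\log_+^2X+\tX\log_+\tX\big]<\infty.
\end{equation}
For statements involving $\beta<1$, we also ask that $\Psi$ be finite somewhere to the left of $1$:
\begin{equation}\label{H3}
\Psi(1-\delta)<\infty\quad\text{for some }\delta\in(0,1).
\end{equation}
Lattice displacements are allowed. We denote by $\P^*$ the law conditioned on survival.

We use the following known facts. Almost surely, $W_{n,1}\to0$ \cite{Lyons}, so that $\min_{|z|=n}V(z)\to\infty$. The derivative martingale $D_n=\sum_{|z|=n}V(z)\e^{-V(z)}$ converges a.s.\ to a finite limit $D_\infty$, which is positive $\P^*$-a.s.\ \cite{BK,Aidekon}. Set $c_*=(2/\pi\sigma^2)^{1/2}$. A\"id\'ekon and Shi \cite{AS} proved that, under $\P^*$,
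\begin{equation}\label{AS}
\sqrt n\,W_{n,1}\to c_*D_\infty\ \text{ in probability},\qquad \liminf_{n\to\infty}\Big(\min_{|z|=n}V(z)-\tfrac12\log n\Big)=-\infty\ \text{ a.s.}
\end{equation}
Hu \cite[Theorem 1.2]{Hu} showed that, for every nondecreasing $\varphi$ tending to infinity, $\P^*$-a.s.,
\begin{equation}\label{Hu}
\limsup_{n\to\infty}\frac{\sqrt n\,W_{n,1}}{\varphi(n)}=
\begin{cases}0&\text{if }\sum_n1/(n\varphi(n))<\infty,\\ \infty&\text{otherwise.}\end{cases}
\end{equation}

\subsection{The partition function}

The distance to criticality is measured by $\gamma=\gamma_{n,\beta}=\sigma(1-\beta)\sqrt n$. Let $\Phi$ be the standard normal distribution function and $\cM$ the Brownian meander of length $1$. Since $\cM(1)$ has density $s\e^{-s^2/2}$ on $\R_+$,
\begin{equation}\label{Rayleigh}
\E[\e^{\gamma\cM(1)}]=1+\sqrt{2\pi}\,\gamma\,\e^{\gamma^2/2}\Phi(\gamma).
\end{equation}
We define
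\[
a_{n,\beta}=\begin{cases}
c_*n^{-1/2}+2(1-\beta)\e^{n\Psi(\beta)}\Phi(\gamma)&\text{if }\beta\le1,\\
c_*n^{1-3\beta/2}\,\E[\e^{\gamma\cM(1)}]&\text{if }\beta\ge1.
\end{cases}
\]
As $n\to\infty$ and $\beta\to1$,
\begin{equation}\label{regimes}
a_{n,\beta}\sim\begin{cases}
c_*\sigma^{-2}(\beta-1)^{-2}n^{-3\beta/2}&\text{if }\gamma\to-\infty\quad\text{(strong disorder side)},\\
c_*n^{-1/2}\,\E[\e^{\gamma\cM(1)}]&\text{if }\gamma=O(1)\quad\text{(critical window)},\\
2(1-\beta)\e^{n\Psi(\beta)}&\text{if }\gamma\to+\infty\quad\text{(weak disorder side)}.
\end{cases}
\end{equation}

Alberts and Ortgiese \cite{AO} identified these regimes on a logarithmic scale. Pain \cite[Theorem 1.1]{Pain} then proved that $W_{n,\beta_n}/a_{n,\beta_n}\to D_\infty$ in probability for every deterministic sequence $\beta_n\to1$. He assumes \eqref{H3} when $\beta_n<1$. When $\gamma\to+\infty$, he assumes in addition that
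\begin{equation}\label{Mad}
\E\big[(W_{1,1-\delta_1})^{1+2\delta_2}\big]<\infty\quad\text{for some }0<\delta_1<\delta_2<1/4,
\end{equation}
and he remarks that this is probably not optimal. The condition goes back to Madaule \cite{Mad16}, who used it to show that the limit $\tW_{\infty,\beta}$ of the additive martingale satisfies $\tW_{\infty,\beta}/(1-\beta)\to2D_\infty$ in probability as $\beta\uparrow1$. Recently, Chen and Pain \cite{CP} made the latter convergence almost sure for branching Brownian motion with a square integrable offspring law.

Our first result dispenses with \eqref{Mad} and treats all near-critical temperatures at once.

\begin{thm}\label{T:unif}
Let $\eta_n$ be positive numbers tending to $0$. Then
\[
\sup_{1\le\beta\le1+\eta_n}\Big|\frac{W_{n,\beta}}{a_{n,\beta}}-D_\infty\Big|\longrightarrow0\quad\text{in $\P^*$-probability}.
\]
Under \eqref{H3}, the same holds for the supremum over $|\beta-1|\le\eta_n$.
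\end{thm}

By \eqref{Hu}, this convergence is not almost sure, even at $\beta=1$. The next theorem shows that, outside the strong disorder side, the single term $W_{n,1}$ is the only obstruction.

\begin{thm}\label{T:as}
\textup{(i)} Assume \eqref{H3}. Almost surely,
\[
\lim_{\eta\downarrow0}\ \sup_{n\ge1/\eta}\ \sup_{1-\eta\le\beta<1}\ \left|\frac{W_{n,\beta}-W_{n,1}}{(1-\beta)\e^{n\Psi(\beta)}}-2\Phi(\gamma_{n,\beta})D_\infty\right|=0.
\]
Moreover, almost surely, $\tW_{\infty,\beta}$ exists simultaneously for all $\beta$ in a deterministic left neighbourhood of $1$, and
\begin{equation}\label{asMad}
\lim_{\beta\uparrow1}\frac{\tW_{\infty,\beta}}{1-\beta}=2D_\infty.
\end{equation}
\textup{(ii)} Whether or not \eqref{H3} holds, for every $K>0$, almost surely,
\[
\lim_{n\to\infty}\ \sup_{1<\beta\le1+K/\sqrt n}\left|\frac{W_{n,\beta}-W_{n,1}}{1-\beta}-2\e^{\gamma_{n,\beta}^2/2}\Phi(\gamma_{n,\beta})D_\infty\right|=0.
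\]
\end{thm}

This allows us to decide when Pain's theorem holds almost surely.

\begin{cor}\label{C:test}
Let $\beta_n\to1$, and write $\gamma_n=\gamma_{n,\beta_n}$ and $a_n=a_{n,\beta_n}$. Assume \eqref{H3} if $\beta_n<1$ infinitely often.
\begin{enumerate}
\item[\textup{(i)}] If $(\gamma_n)$ is bounded above, then $\limsup W_{n,\beta_n}/a_n=\infty$, $\P^*$-a.s.
\item[\textup{(ii)}] If $\gamma_n\to\infty$, then $W_{n,\beta_n}/a_n\to D_\infty$ a.s.\ if and only if $W_{n,1}/a_n\to0$ a.s.
\item[\textup{(iii)}] Suppose that $\gamma_n\to\infty$ and that $\sqrt n\,a_n$ is within constant factors of a nondecreasing sequence, as happens when $n\Psi(\beta_n)$ is nondecreasing. Then $W_{n,\beta_n}/a_n\to D_\infty$ a.s.\ if and only if
\begin{equation}\label{test}
\sum_{n\ge n_0}\frac{\e^{-n\Psi(\beta_n)}}{n^{3/2}(1-\beta_n)}<\infty\quad\text{for large }n_0.
\end{equation}
If the series diverges, then $\limsup W_{n,\beta_n}/a_n=\infty$, $\P^*$-a.s.
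\end{enumerate}
\end{cor}

\begin{proof}
In case (i), $a_n=O(n^{-\beta_n/2})$, while $W_{n,\beta_n}\ge\exp(-\beta_n\min_{|z|=n}V(z))$, so \eqref{AS} applies. If $\gamma_n\to\infty$, Theorem \ref{T:as} gives $W_{n,\beta_n}/a_n=D_\infty+W_{n,1}/a_n+o(1)$ a.s. This proves (ii), and (iii) follows from \eqref{Hu}. For the sufficient condition in (iii), note that $\sqrt n\,a_n$ is of order $\sqrt{\lambda_n}\,\e^{\lambda_n}$, where $\lambda_n=n\Psi(\beta_n)$.
\end{proof}

\subsection{Trajectories under the Gibbs measure}

Choose a particle $z$ of generation $n$ with probability $\e^{-\beta V(z)}/W_{n,\beta}$. Let $\mu_{n,\beta}$ and $\widetilde\mu_{n,\beta}$ be the conditional laws, given $\sF_n$, of the paths
\[
\Big(\frac{V(z_{\lfloor sn\rfloor})}{\sigma\sqrt n}\Big)_{s\in[0,1]}\qquad\text{and}\qquad\Big(\frac{V(z_{\lfloor sn\rfloor})+sn\Psi'(\beta)}{\sigma\sqrt n}\Big)_{s\in[0,1]}
\]
in the Skorokhod space $\mathcal D([0,1])$. Madaule \cite{Mad16} found the limit of $\mu_{n,1}$. Pain \cite[Theorem 1.2]{Pain} obtained the three limits below, in probability and along deterministic sequences $\beta_n$, the last one under \eqref{Mad}. We write $\mathfrak e$ for the normalized Brownian excursion and $B$ for Brownian motion.

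\begin{thm}\label{T:traj}
Let $F$ be bounded and continuous on $\mathcal D([0,1])$. Let $\eta'_n\le\eta_n$ satisfy $\eta_n\to0$ and $\eta_n'\sqrt n\to\infty$. The following convergences hold in $\P^*$-probability.
\begin{enumerate}
\item[\textup{(i)}] $\sup_{\eta'_n\le\beta-1\le\eta_n}|\mu_{n,\beta}(F)-\E[F(\mathfrak e)]|\to0$.
\item[\textup{(ii)}] For every $K>0$, $\sup_{-K\le\gamma\le0}\big|\mu_{n,\beta}(F)-\E[\e^{\gamma\cM(1)}F(\cM)]/\E[\e^{\gamma\cM(1)}]\big|\to0$. Under \eqref{H3}, the supremum can be taken over $|\gamma|\le K$.
\item[\textup{(iii)}] Under \eqref{H3}, $\sup_{\eta'_n\le1-\beta\le\eta_n}|\widetilde\mu_{n,\beta}(F)-\E[F(B)]|\to0$.
\end{enumerate}
The convergence in \textup{(iii)} holds $\P^*$-a.s.\ if $\beta_n=1-\eta'_n$ satisfies the hypotheses of Corollary \ref{C:test}\textup{(iii)} and \eqref{test}.
\end{thm}

\subsection{Comments on the results}

Given \eqref{H1} and $\sigma^2<\infty$, the remaining assumptions cannot be weakened. If the logarithmic condition in \eqref{H2} fails, then $D_\infty=0$ \cite{Chen}. If \eqref{H3} fails, then $a_{n,\beta}$ is infinite for all $\beta<1$. As an example, take $N$ children with i.i.d.\ Gaussian displacements independent of $N$. Our moment assumptions reduce to $\E[N\log_+^2N]<\infty$, whereas \eqref{Mad} requires $\E[N^p]<\infty$ for some $p>1$.

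The test \eqref{test} is of iterated logarithm type. If $\gamma_n\sim\sqrt{c\log\log n}$, then $\sqrt n\,a_n=(\log n)^{c/2+o(1)}$. By Corollary \ref{C:test}(ii) and \eqref{Hu}, the convergence is then almost sure for $c>2$, and not for $c<2$. If $\E[\sum_{|z|=1}|V(z)|^3\e^{-V(z)}]<\infty$ and $\gamma_n=(2\log\log n+c\log\log\log n)^{1/2}$, it is almost sure exactly when $c>1$. For irregular sequences with $\gamma_n\to\infty$, we obtain the criterion of Corollary \ref{C:test}(ii) but no explicit series.

Uniformity on a single scale of $|\beta-1|$ is a soft matter in the critical window and on the strong disorder side, by monotonicity. The point of Theorem \ref{T:unif} is that the number of scales is unbounded. A related statement for the limiting extremal process of branching Brownian motion is the almost sure growth of its level sets \cite{HLW}. The analogue of \eqref{asMad} in \cite{CP} is proved by contour integration. That paper also covers complex parameters and fluctuations, which we do not consider.

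Our method is to write each quantity as a sum of martingale differences indexed by the particles. Large families are handled by one first moment bound, with the supremum over $n$ and $\beta$ inside the expectation. The other families are handled by Nemirovski's inequality \cite{DGVW}. The use of truncated moments and Green function estimates in place of a peeling lemma is in the spirit of Boutaud and Maillard \cite{BM}, and our notion of a large family is close to that of \cite{AS}. The second barrier of Section \ref{S:strong}, and the decomposition used to introduce it, come from \cite{Aidekon,Mad17,Pain}.

\subsection{Organization of the paper}

Section \ref{S:prelim} contains random walk estimates and the concentration result on which all proofs rest. Sections \ref{S:crit}, \ref{S:weak} and \ref{S:strong} deal with the critical window, the weak disorder side and the strong disorder side. Two random walk lemmas are proved in the appendix. We write $\br x=1+x_+$, and $v\succ u$ means that $v$ is a child of $u$. The positive constants $c$ and $C$ may change from line to line.

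\section{Preliminary results}\label{S:prelim}

Fix an integer $L\ge0$, on which constants may depend, and let $\Omega_L=\{\inf_\T V\ge-L\}$. Since $\P(\Omega_L)\to1$ as $L\to\infty$, it is enough to prove each convergence on $\Omega_L$.

In parts (i) and (iii) of Theorem \ref{T:traj}, we may take $F$ Lipschitz with values in $[0,1]$. Indeed, countably many such functions determine weak convergence. If the suprema tend to $0$ for all of them, then the measures converge weakly along every admissible choice of $\beta_n$, so the suprema tend to $0$ for every bounded continuous $F$. For convergence in probability, one argues along subsequences.

\subsection{Many-to-one lemma and one-dimensional random walks}

There is a centred random walk $S$ with variance $\sigma^2$ such that, for measurable $f\ge0$,
\[
\E\Big[\sum_{|z|=n}\e^{-V(z)}f(V(z_0),\dots,V(z_n))\Big]=\E[f(S_0,\dots,S_n)].
\]
We use this identity without further mention. Under $\P_x$ the walk starts at $x$. Put $\uS_n=\min_{i\le n}S_i$ and $\tau=\inf\{i:S_i<-L\}$.

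The following bounds are classical; see \cite[Sections 2.2 and B.3]{Pain} for statements and original references. For $n\ge0$ and $x,y\ge-L$,
\begin{gather}
\P_x(\tau>n)\le C\br x\br n^{-1/2},\qquad \sup_{w\in\R}\P(S_n\in[w,w+1])\le C\br n^{-1/2},\label{R1}\\
\P_x(\tau>n,\ S_n\in[y,y+1])\le C\br x\br y\br n^{-3/2},\label{R2}\\
\sum_{k\ge0}\P(\tau>k,\ S_k\le y)\le C\br y.\label{Green}
\end{gather}
For fixed $\lambda\in(0,1)$, uniformly in $x,b\ge-L$ and $y\ge0$,
\begin{equation}\label{R3}
\P_x\Big(\tau>n,\ \min_{\lambda n\le i\le n}S_i\ge b,\ S_n-b\in[y,y+1]\Big)\le C\br x\br y\br n^{-3/2}.
\end{equation}

We also need two limit theorems. For bounded Lipschitz $\phi$, as $x\to\infty$ and $x/\sqrt n\to0$,
\begin{equation}\label{meander}
\frac{\sqrt n}{x}\,\E_x\Big[\phi\Big(\frac{S_n}{\sigma\sqrt n}\Big);\tau>n\Big]\longrightarrow c_*\E[\phi(\cM(1))].
\end{equation}
Next, let $d$ be the span of $S_1$ in the lattice case and $d=1$ otherwise, and let $\mathbf S^{(n)}_s=(S_{\lfloor sn\rfloor}-S_0)/\sigma\sqrt n$. For $\lambda\in(0,1)$ and bounded Lipschitz $F$, as $x,y\to\infty$ with $b\ge0$ and $(x+y+b)/\sqrt n\to0$,
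\begin{equation}\label{exc}
\frac{n^{3/2}}{xy}\,\E_x\Big[F(\mathbf S^{(n)});\tau>n,\ \min_{\lfloor\lambda n\rfloor\le i\le n}S_i\ge b,\ S_n-b\in[y,y+d)\Big]\longrightarrow\frac{d\,c_*}{\sigma^2}\,\E[F(\mathfrak e)].
\end{equation}
These are \cite[Lemma 2.2]{AJ} and \cite[Proposition 2.8]{Pain}, with the renewal functions replaced by their linear equivalents and the constants evaluated by \cite[Lemma 2.1]{AS}.

Finally, the ladder heights of $S$ have finite mean. Wald's identity and the elementary renewal theorem therefore give the first two assertions below, and optional stopping gives the third. For $x\ge-L$,
\begin{equation}\label{over}
\E_x|S_\tau|\le C\br x,\qquad \E_x|S_\tau|=o(x)\ \text{ as }x\to\infty,\qquad \E_x[\br{S_n};\tau>n]\le C\br x.
\end{equation}

\subsection{Exponential functionals of the killed walk}

For $t\in\R$, let $g_t(x)=\int_0^x\e^{ts}\,ds$, which is nondecreasing in $t$. For $t\ge0$, let $m_t(x)=\min(\br x,1/t)$.

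Under \eqref{H3}, put $t_0=\delta/48$ and $\psi(t)=\Psi(1-t)=\log\E[\e^{tS_1}]$. This function is $C^2$ on $[0,t_0]$, with $\psi(0)=\psi'(0)=0$, $\psi''(0)=\sigma^2$ and $\psi''>0$. In particular $\psi(t)\ge c_0t^2$ there, for some $c_0>0$. Let $\P_x^t$ be the law of the tilted walk, whose first $j$ steps have density $\e^{t(S_j-x)-j\psi(t)}$ with respect to $\P_x$.

\begin{lem}\label{L:tilt}
Assume \eqref{H3}. For $0<t\le t_0$, $x\ge-L$ and $j\ge0$,
\begin{gather}
\e^{-j\psi(t)}\E_x[|g_t(S_j)|;\tau>j]\le Cm_t(x)\e^{tx},\label{Ta}\\
\P^t_x(\tau>j)\le C\br x\big(t+\br j^{-1/2}\big).\label{Tb}
\end{gather}
Moreover, as $x\to\infty$ and $tx\to0$, uniformly in $j$,
\begin{equation}\label{Tc}
\e^{-j\psi(t)}\E_x[g_t(S_j);\tau>j]=x\big(2\Phi(\sigma t\sqrt j)+o(1)\big).
\end{equation}
\end{lem}

\begin{lem}\label{L:chi}
For $\alpha\ge1$, $y\in\R$ and $j\ge0$,
\[
\chi_{j,\alpha}(y):=\alpha^{-2}\,\E_y[\e^{-S_j/\alpha};\uS_j\ge0]\le C\min\big(\alpha^{-2},\ \br y\br j^{-3/2},\ \br y^{-2}\big).
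\]
\end{lem}

\subsection{A maximal inequality}

A random variable or event attached to a particle $u$ is called \emph{local} if it is a function of $V(u_0),\dots,V(u)$ and of the positions of the children of $u$.

\begin{lem}\label{L:max}
Let $\Theta$ be a finite set and $q\ge2$. For $k\le|u|<n$, let $\xi_u\in\R^\Theta$ and the event $G_u$ be local, with $\E\sum_u\|\xi_u\|_\infty<\infty$. Then
\[
\E\max_{k\le m\le n}\Big\|\sum_{k\le|u|<m}\big(\xi_u-\E[\xi_u\mid\sF_{|u|}]\big)\Big\|_\infty
\le2\,\E\sum_u\|\xi_u\|_\infty\1_{G_u^c}+4\Big(q\,\E\sum_u\|\xi_u\|_q^2\1_{G_u}\Big)^{1/2}.
\]
\end{lem}

\begin{proof}
The triangle inequality bounds the contribution of the $\xi_u\1_{G_u^c}$ by the first term. Let $\zeta_u=\xi_u\1_{G_u}-\E[\xi_u\1_{G_u}\mid\sF_{|u|}]$. List finitely many Ulam--Harris labels by increasing generation, with $\zeta_u=0$ for absent particles. By the branching property, the corresponding $\zeta_u$ are martingale differences. The function $N=\|\cdot\|_q^2$ satisfies $N(x+y)\le N(x)+\nabla N(x)\cdot y+(q-1)N(y)$, see \cite{DGVW}. Hence
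\[
\E\Big\|\sum\zeta_u\Big\|_q^2\le(q-1)\sum\E\|\zeta_u\|_q^2\le4q\,\E\sum\|\xi_u\|_q^2\1_{G_u}.
\]
The full series converges absolutely, so Fatou's lemma extends this bound to all labels. We conclude with Doob's $L^2$ inequality and $\|\cdot\|_\infty\le\|\cdot\|_q$.
\end{proof}

\subsection{An envelope common to all temperatures}

Under \eqref{H3}, set $Y=W_{1,1-\delta}$ and
\[
h_k(x)=\sup_{0\le t\le t_0}m_t(x)\e^{tx-k\psi(t)}\ \ge\ \br x.
\]
If \eqref{H3} fails, set $Y=0$ and $h_k(x)=\br x$. In both cases, let $\Lambda=1+X+\tX+Y$ and $\ell=4\log\Lambda$. For $a\ge0$ and $p\in\{1,2\}$, distinguishing whether $\Lambda\le a^2$ gives $a\log^p\Lambda\le2^pa\log_+^pa+\sqrt\Lambda\log^p\Lambda$. Therefore
\begin{equation}\label{mom}
\E[X\ell^2+\tX\ell+\Lambda]<\infty.
\end{equation}
We write $X_u,\tX_u,Y_u,\Lambda_u,\ell_u$ for these variables computed from the displacements of the children of $u$. The next lemma is the main estimate of this section.

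\begin{lem}\label{L:env}
Let $\bar\xi_u=\1_{\uV(u)\ge-L}\sum_{v\succ u}\e^{-V(v)}h_{|v|}(V(v))$ and $G_u=\{\ell_u\le\br{V(u)}\}$. Then
\[
\E\sum_{u\in\T}\bar\xi_u\1_{G_u^c}<\infty\qquad\text{and}\qquad\E\sum_{|u|=k}\bar\xi_u^{\,2}\1_{G_u}\le C\br k^{-3/2}.
\]
\end{lem}

\begin{proof}
Under \eqref{H3}, put $\kappa=12/\delta$, so that $\kappa t_0=1/4$, and let
\[
H_k(x)=\sup_{0\le t\le t_0}\br x^{\kappa t}m_t(x)\e^{tx-k\psi(t)}.
\]
Otherwise put $H_k(x)=\br x$. We claim that, if $|u|=k$ and $V(u)=x$,
\begin{equation}\label{E1}
\bar\xi_u\le C\e^{-x}H_k(x)\Big(X_u+\frac{\tX_u}{\br x}+\frac{Y_u}{\br x^3}\Big),
\end{equation}
and that, for $r\ge1$,
\begin{equation}\label{E2}
\sum_{k\ge0}\E[H_k(S_k);\ \br{S_k}\le r,\ \tau>k]\le Cr^2.
\end{equation}

These claims imply the lemma. Grouping the particles according to $r\le\br{V(u)}<2r$, with $r$ a power of $2$, bounds the first expectation by
\[
C\sum_{r=1,2,4,\dots}r^2\,\E\big[X+r^{-1}\tX+r^{-3}Y;\ \ell>r\big]\le C\,\E[X\ell^2+\tX\ell+Y].
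\]
For the second, use $H_k(x)\le\br x^{5/4}\e^{x_+/48}$ and the bound $\Lambda_u^2\le\Lambda_u\e^{\br x/4}$, valid on $G_u$. They give $\E[\bar\xi_u^{\,2}\1_{G_u}\mid\sF_k]\le C\e^{-3x/2}\1_{\uV(u)\ge-L}$, and $\E[\e^{-S_k/2};\tau>k]\le C\br k^{-3/2}$ by \eqref{R2}.

When \eqref{H3} fails, the claims follow from $\br{x+y}\le\br x+y_+$ and \eqref{Green}. From now on we assume \eqref{H3}.

\emph{Proof of \eqref{E1}.} We have $m_t(x+y)\le m_t(x)(1+y_+/\br x)$. If $y\le\kappa\log\br x$, then $\e^{ty}\le\br x^{\kappa t}$. If not, then $y>0$ and $(1+y)\e^{ty}\le C\e^{3\delta y/4}\le C\br x^{-3}\e^{\delta y}$. Thus
\[
h_{k+1}(x+y)\le CH_k(x)\big(1+y_+/\br x+\e^{\delta y}/\br x^3\big),
\]
and it remains to sum over the children of $u$.

\emph{Proof of \eqref{E2}.} The term $k=0$ equals $1$. Let $k\ge1$ and $\br x\le r$. The values $t\le1/r$ contribute at most $Cr$ to $H_k(x)$. For $1/r\le t\le t_0$, we have $r^{\kappa t}=(rt)^{\kappa t}t^{-\kappa t}\le C(rt)^{1/4}$. The quantity under the supremum is then at most $C\varphi_x(t)$, where
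\[
\varphi_x(t)=r(rt)^{-3/4}\e^{tx-k\psi(t)}.
\]
If moreover $t\ge r/(c_0k)$, then $\varphi_x(t)\le r$. We are left with the interval $[1/r,t_1]$, where $t_1=\min(t_0,r/(c_0k))$. It is empty unless $k\le r^2/c_0$.

Subdivide this interval by the points $1/r+ik^{-1/2}$ and $t_1$. Since $(\log\varphi_x)''\ge-Ck$, the maximum of $\varphi_x$ on each piece is at most $C$ times its larger endpoint value. We have $\varphi_x(1/r)\le\e r$. There are at most $Cr/\sqrt k$ other subdivision points, and each satisfies $ck^{-1/2}\le t\le r/(c_0k)$. At such a point, \eqref{Tb} gives
\[
\E[\varphi_{S_k}(t);\tau>k]=r(rt)^{-3/4}\,\P_0^t(\tau>k)\le C(rt)^{1/4}\le C(r^2/k)^{1/4}.
\]
The left-hand side of \eqref{E2} is therefore at most
\[
Cr\sum_{k\ge0}\P(\tau>k,\ S_k\le r)+C\sum_{1\le k\le r^2/c_0}(r^2/k)^{3/4},
\]
which is $O(r^2)$ by \eqref{Green}.
\end{proof}

\subsection{Almost sure concentration}

\begin{lem}\label{L:block}
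Let $K>0$. For each $j\ge2$, let $\Theta^j$ be a set with at most $2^{Kj}$ elements. For $2^j\le|u|<2^{j+1}$, let $\xi_u\in\R^{\Theta^j}$ be local, with $\|\xi_u\|_\infty\le K\bar\xi_u$. Then $\sum_jT_j<\infty$ a.s., where
\[
T_j=\max_{2^j\le m\le2^{j+1}}\Big\|\sum_{2^j\le|u|<m}\big(\xi_u-\E[\xi_u\mid\sF_{|u|}]\big)\Big\|_\infty.
\]
\end{lem}

\begin{proof}
Apply Lemma \ref{L:max} with $q=j$, for which $\|\cdot\|_q\le2^K\|\cdot\|_\infty$. Lemma \ref{L:env} then gives $\sum_j\E[T_j]\le C+C\sum_j(j2^{-j/2})^{1/2}<\infty$.
\end{proof}

A \emph{functional of length $n$} is a measurable function $f(s_0,\dots,s_n)$. For a particle $z$ we write $f(z)=f(V(z_0),\dots,V(z_n))$. For $k\le n$, set
\[
Z(f)=\sum_{|z|=n}\e^{-V(z)}f(z),\qquad f^{[k]}(s_0,\dots,s_k)=\E_{s_k}[f(s_0,\dots,s_k,S_1,\dots,S_{n-k})],
\]
so that $Z(f^{[k]})=\E[Z(f)\mid\sF_k]$. We call $f$ \emph{$K$-dominated} if
\[
|f|^{[k]}(s_0,\dots,s_k)\le Kh_k(s_k)\1_{\min_{i\le k}s_i\ge-L}\qquad\text{for all }k\le n.
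\]
A path $(s_0,\dots,s_k)$ is \emph{regular} if it stays in $[-L,k^3]$, and a particle is regular if its ancestral path is. From now on, $k_n=\lfloor n^{1/16}\rfloor$.

\begin{prop}\label{P:conc}
Let $K>0$. For all large $n$, let $\Theta_n$ be a set of at most $Kn^2$ functionals that are $K$-dominated and have lengths in $[k_n,n]$. The following holds a.s.\ on $\Omega_L$.
\begin{enumerate}
\item[\textup{(i)}] As $n\to\infty$,
\[
\max_{f\in\Theta_n}\Big|Z(f)-\sum_{|u|=k_n,\ u\text{ regular}}\e^{-V(u)}f^{[k_n]}(u)\Big|\longrightarrow0.
\]
\item[\textup{(ii)}] Let $(c_f)$ be uniformly bounded numbers. Suppose that $f^{[k_n]}(s)/s_{k_n}-c_f\to0$ as $n\to\infty$ and $s_{k_n}\to\infty$, uniformly over $f\in\Theta_n$ and regular paths $s$. Then $\max_{f\in\Theta_n}|Z(f)-c_fD_\infty|\to0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Theta^j$ consist of the pairs $(n,f)$ with $f\in\Theta_n$ and $k_n<2^{j+1}$. It has at most $K2^{48(j+1)}$ elements. Put $\xi_u(n,f)=\sum_{v\succ u}\e^{-V(v)}f^{[|v|]}(v)$ if $|u|$ is at least $k_n$ and less than the length of $f$, and put $\xi_u(n,f)=0$ otherwise. In the first case its conditional mean is $\e^{-V(u)}f^{[|u|]}(u)$. The sums telescope, and Lemma \ref{L:block} gives, for large $n$,
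\[
\max_{f\in\Theta_n}|Z(f)-Z(f^{[k_n]})|\le\sum_{j:\,2^{j+1}>k_n}T_j\longrightarrow0\quad\text{a.s.}
\]

Next, $\E[h_k(S_k);\max_{i\le k}S_i>k^3]$ is summable in $k$, by the Cauchy--Schwarz inequality. Indeed, if \eqref{H3} fails, then $\E[h_k(S_k)^2]\le Ck$ and the event has probability at most $\sigma^2k^{-5}$. If \eqref{H3} holds, these bounds are replaced by $\e^{Ck}$ and $\e^{Ck-\delta k^3}$. Hence, a.s.\ on $\Omega_L$, the sum of $\e^{-V(u)}h_k(V(u))$ over the irregular particles of generation $k$ tends to $0$. This proves (i). It also shows that the regular particles contribute $D_\infty+o(1)$ to $D_k$. As $\min_{|u|=k}V(u)\to\infty$, part (ii) follows.
\end{proof}

\section{The critical window}\label{S:crit}

\begin{proof}[Proof of Theorem \ref{T:as}(ii)]
Fix $\gamma<0$, let $t=\gamma/\sigma\sqrt n$, and consider $f(s)=g_t((s_n)_+)\1_{\min s_i\ge-L}$. Since $0\le g_t(y_+)\le\br y$, this functional is $C$-dominated by \eqref{over}. We have $g_t(y_+)=\sigma\sqrt n\,g_\gamma(y_+/\sigma\sqrt n)$, and $g_\gamma$ is bounded and Lipschitz on $\R_+$. By \eqref{meander} and \eqref{Rayleigh}, Proposition \ref{P:conc}(ii) applies with
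\[
c_f=\sigma c_*\E[g_\gamma(\cM(1))]=2\e^{\gamma^2/2}\Phi(\gamma).
\]
On $\Omega_L$ and for large $n$, $Z(f)$ equals $\sum_{|z|=n}\e^{-V(z)}g_t(V(z))=(W_{n,1-t}-W_{n,1})/t$. This proves the convergence for each $\gamma<0$. At $\gamma=0$ the sum is $D_n$, which tends to $D_\infty$. The sum is monotone in $\gamma$ and the limit is continuous, so convergence at rational points implies uniform convergence on compact subsets of $(-\infty,0]$.
\end{proof}

Together with \eqref{AS} and \eqref{Rayleigh}, this shows that, for every $K>0$,
\begin{equation}\label{critunif}
\sup_{1\le\beta\le1+K/\sqrt n}|W_{n,\beta}/a_{n,\beta}-D_\infty|\longrightarrow0\quad\text{in probability}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:traj}(ii)]
This part follows directly from \cite{Pain}. Take $F\ge0$. For fixed $\gamma$, and under \eqref{H3} if $\gamma>0$, Theorems 1.1 and 1.2 of that paper say that $\sqrt n\,W_{n,\beta}\,\mu_{n,\beta}(F)\to c_*D_\infty\E[\e^{\gamma\cM(1)}F(\cM)]$ in probability. Once all positions in generation $n$ are nonnegative, the left-hand side is monotone in $\gamma$. The convergence is therefore uniform on compact sets, and we divide by the case $F=1$.
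\end{proof}

\section{The near-critical window in the weak disorder regime}\label{S:weak}

In this section we assume \eqref{H3} and write $t=1-\beta$. Let $\mathbf V^t(z)$ be the recentred path in the definition of $\widetilde\mu_{n,1-t}$. For bounded $F$, set
\[
U_n(t,F)=\e^{-n\psi(t)}\sum_{|z|=n}\e^{-V(z)}g_t(V(z))F(\mathbf V^t(z)),\qquad U_n(t)=U_n(t,1).
\]
Thus $U_n(0)=D_n$, and for $t>0$, $U_n(t)$ is the ratio appearing in Theorem \ref{T:as}(i). On $\Omega_L$ we have $U_n(t,F)=Z(f_t)$, where
\[
f_t(z)=\e^{-n\psi(t)}g_t(V(z))F(\mathbf V^t(z))\1_{\uV(z)\ge-L}.
\]
By \eqref{Ta}, these functionals are $C\|F\|_\infty$-dominated. Proposition \ref{P:conc} therefore applies when $t$ ranges over the grid $\Gamma_n=\{it_0/n^2:1\le i\le n^2\}$. If $t<t'$ are consecutive points of $\Gamma_n\cup\{0\}$ and all positions in generation $n$ are nonnegative, then
\begin{equation}\label{interp}
\e^{-C/n}U_n(t)\le U_n(s)\le\e^{C/n}U_n(t')\qquad\text{for }s\in[t,t'].
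\end{equation}

\subsection{The partition function}

\begin{proof}[Proof of Theorem \ref{T:as}(i)]
We treat small $t$ first. Take $F=1$ and $t\in\Gamma_n$ with $t\le3n^{-1/4}$. Then $k_n\psi(t)\to0$ and $tk_n^3\to0$. By \eqref{Tc}, Proposition \ref{P:conc}(ii) applies with $c_{f_t}=2\Phi(\sigma t\sqrt n)$. With \eqref{interp}, we obtain
\begin{equation}\label{small}
\sup_{0\le t\le2n^{-1/4}}|U_n(t)-2\Phi(\sigma t\sqrt n)D_\infty|\longrightarrow0\quad\text{a.s.}
\end{equation}

For larger $t$, we show that $w_n(t):=\tW_{n,1-t}$ barely moves after time $t^{-4}$. More precisely, we claim that
\begin{equation}\label{late}
\sum_jT'_j<\infty\ \text{ a.s.},\qquad\text{where}\quad T'_j=\sup_{2^{-j/4}\le t\le t_0}\ \max_{2^j\le n\le2^{j+1}}\frac{|w_n(t)-w_{2^j}(t)|}{t}.
\end{equation}
For $k\ge t^{-4}$ and $x\in\R$, we have $t^{-1}\e^{tx-k\psi(t)}\le Ch_k(x)$. This follows from the definition of $h_k$ if $\br x\ge1/t$. Otherwise the left-hand side is at most $\e\,t^{-1}\e^{-c_0/t^2}\le C$. We can thus apply Lemma \ref{L:block} to
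\[
\xi_u(t)=\1_{\uV(u)\ge-L}\sum_{v\succ u}t^{-1}\e^{-(1-t)V(v)-|v|\psi(t)},
\]
where $\Theta^j$ is the grid of mesh $2^{-5j}$ in $[2^{-j/4},t_0]$ starting at the left endpoint. On $\Omega_L$, this gives \eqref{late} with the supremum restricted to $\Theta^j$.

To fill the gaps, note that $\E|w_n'(0)|\le\sigma\sqrt n$ and
\[
\E|w_n''(t)|\le\E_0^t\big|(S_n-n\psi'(t))^2-n\psi''(t)\big|\le Cn.
\]
Hence $\E\sup_{[0,t_0]}|w_n'|\le Cn$, and by Borel--Cantelli $\sup_{[0,t_0]}|w'_n|\le n^3$ for all large $n$. The interpolation error in $T'_j$ is then $O(2^{j/4}2^{3j}2^{-5j})$, which proves \eqref{late}.

Now let $t\ge2n^{-1/4}$, and choose $m=2^j$ with $t^{-4}\le m<2t^{-4}$. Then $m\le n$ and $t\le2m^{-1/4}$. Since $U_n(t)=(w_n(t)-\e^{-n\psi(t)}W_{n,1})/t$,
\[
|U_n(t)-U_m(t)|\le\sum_{i\ge j}T'_i+2t^{-1}\e^{-c_0/t^2}\sup_kW_{k,1}.
\]
The right-hand side tends to $0$ a.s.\ as $t\to0$. Also $t\sqrt n\ge t\sqrt m\ge1/t$. Hence $\Phi(\sigma t\sqrt n)\to1$, and \eqref{small} gives $U_m(t)\to2D_\infty$. This proves the first assertion. By \eqref{late}, $w_n(t)$ converges for all $t\in(0,t_0]$ simultaneously, and letting $n\to\infty$ yields \eqref{asMad}.
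\end{proof}

\begin{proof}[Proof of Theorem \ref{T:unif} for $\beta\le1$]
Since $a_{n,1-t}$ is at least $c_*n^{-1/2}$ and at least $t\e^{n\psi(t)}$,
\[
\Big|\frac{W_{n,1-t}}{a_{n,1-t}}-D_\infty\Big|\le\Big|\frac{\sqrt n\,W_{n,1}}{c_*}-D_\infty\Big|+\big|U_n(t)-2\Phi(\sigma t\sqrt n)D_\infty\big|.
\]
We conclude by \eqref{AS} and Theorem \ref{T:as}(i).
\end{proof}

\subsection{The trajectories}

\begin{lem}\label{L:path}
Let $F$ be bounded and Lipschitz, with $\E[F(B)]=0$, and write $k=k_n$. Uniformly over $t\in[\eta_n'/2,2\eta_n]$ and regular paths $(s_0,\dots,s_k)$ with $x:=s_k\ge1$,
\[
f_t^{[k]}(s)=o\big(m_t(x)\e^{tx-k\psi(t)}\big).
\]
\end{lem}

\begin{proof}
Put $j=n-k$ and $\rho=tm_t(x)=\min(1,t\br x)$. Let $\omega$ be the recentred and rescaled version of the path $(s_0,\dots,s_k,S_1,\dots,S_j)$. Then
\[
f_t^{[k]}(s)=t^{-1}\e^{tx-k\psi(t)}\,\E_x^t\big[(1-\e^{-tS_j})F(\omega);\tau>j\big],
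\]
and we must show that the last expectation is $o(\rho)$.

Let $i=\lceil\sqrt n/t\rceil$, so that $it^2\to\infty$ and $i/n\to0$. Both quantities
\[
\E_x^t[\e^{-tS_j};\tau>j]=\e^{-tx-j\psi(t)}\P_x(\tau>j),\qquad \P_x^t(i<\tau\le j)=\E_x[\e^{t(S_\tau-x)-\tau\psi(t)};i<\tau\le j]
\]
are at most $\e^{-i\psi(t)}\P_x(\tau>i)$, which is $o(\rho)$ by \eqref{R1}. It remains to estimate $\E^t_x[F(\omega);\tau>i]$.

By \eqref{Tb}, $\P_x^t(\tau>i)\le C\rho$ and $\E_x^t[\tau\wedge i]\le Ci\rho$. Let $N_l=S_l-x-l\psi'(t)$. The Cauchy--Schwarz inequality and Doob's inequality for $N_{\cdot\wedge\tau}$ give
\[
\E_x^t\Big[\max_{l\le i}|N_l|;\tau>i\Big]\le\big(4\psi''(t)\,\E_x^t[\tau\wedge i]\,\P_x^t(\tau>i)\big)^{1/2}\le C\rho\sqrt i.
\]
Define $\omega'(r)=(N_{(\lfloor rn\rfloor-k)\vee i}-N_i)/\sigma\sqrt n$ for $r\in[0,1]$. Then $\|\omega-\omega'\|_\infty\le C(k^3+\max_{l\le i}|N_l|)/\sqrt n$, so replacing $\omega$ by $\omega'$ costs $o(\rho)$. The path $\omega'$ is independent of $\{\tau>i\}$. Under $\P_x^t$, the steps of $N$ are centred, their variance tends to $\sigma^2$, and their squares are uniformly integrable over $t\le t_0$. The invariance principle under Lindeberg's condition gives $\E_x^t[F(\omega')]\to\E[F(B)]=0$, which completes the proof.
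\end{proof}

\begin{proof}[Proof of Theorem \ref{T:traj}(iii)]
Let $F$ be Lipschitz with values in $[0,1]$, and put $F_0=F-\E[F(B)]$. For $x\ge1$ we have $m_t(x)\e^{tx}\le Cg_t(x)$. Proposition \ref{P:conc}(i) and Lemma \ref{L:path} therefore show that, a.s.,
\[
|U_n(t,F_0)|\le o(1)\,(1+U_{k_n}(t))\qquad\text{uniformly in }t\in\Gamma_n\cap[\eta_n'/2,2\eta_n].
\]
By Theorem \ref{T:as}(i), $U_{k_n}(t)$ stays bounded and $U_n(t)\to2D_\infty$, uniformly in these $t$. Hence $U_n(t,F)\to2D_\infty\E[F(B)]$ uniformly on this grid. Between consecutive grid points, $\mathbf V^t(z)$ moves by $O(n^{-3/2})$ in supremum norm, so \eqref{interp} holds for $U_n(\cdot,F)$ up to an additive $o(1)$. The convergence is thus a.s.\ uniform on $[\eta_n',\eta_n]$.

Finally, for $t\ge\eta_n'$,
\[
\big|t^{-1}\tW_{n,1-t}\,\widetilde\mu_{n,1-t}(F)-U_n(t,F)\big|\le\frac{W_{n,1}}{\eta_n'\e^{n\psi(\eta_n')}}.
\]
The right-hand side tends to $0$ in probability by \eqref{AS}. Under the additional hypotheses of the theorem, it tends to $0$ a.s.\ by \eqref{Hu}. We divide by the case $F=1$, recalling that $D_\infty>0$ $\P^*$-a.s.
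\end{proof}

\section{The near-critical window in the strong disorder regime}\label{S:strong}

Here $\beta=1+1/\alpha$ with $\alpha\in[A_n,A_n']$, where $A_n\to\infty$ and $A'_n=o(\sqrt n)$. We fix a Lipschitz function $F$ with values in $[0,1]$ and put $c_F=c_*\sigma^{-2}\E[F(\mathfrak e)]$.

\begin{prop}\label{P:strong}
In $\P^*$-probability,
\[
\sup_{A_n\le\alpha\le A_n'}\big|\alpha^{-2}n^{3\beta/2}W_{n,\beta}\,\mu_{n,\beta}(F)-c_FD_\infty\big|\longrightarrow0.
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{T:unif} for $\beta\ge1$ and of Theorem \ref{T:traj}(i)]
By a diagonal argument, \eqref{critunif} remains true with $K$ replaced by a sequence $K_n$ tending slowly to infinity. On the remaining range $K_n/\sqrt n\le\beta-1\le\eta_n$, we use Proposition \ref{P:strong} with $F=1$ and \eqref{regimes}. Theorem \ref{T:traj}(i) follows from the proposition by taking a ratio.
\end{proof}

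Let $b=\frac32\log n$ and $n'=\lceil3n/4\rceil$. Writing $\mathbf s=(s_{\lfloor rn\rfloor}/\sigma\sqrt n)_{r\in[0,1]}$, define
\[
f_\alpha(s)=n^{3/2}\alpha^{-2}\e^{-(s_n-b)/\alpha}F(\mathbf s)\,\1\Big\{\min_{i\le n}s_i\ge-L,\ \min_{n/2\le i\le n}s_i\ge b\Big\}.
\]
On $\Omega_L$, the quantity $\alpha^{-2}n^{3\beta/2}W_{n,\beta}\,\mu_{n,\beta}(F)$ differs from $Z(f_\alpha)$ by at most
\[
R_n=n^{3/2}\sum_{|z|=n}\e^{-V(z)}\Big(\sup_{\alpha\ge A_n}\alpha^{-2}\e^{-(V(z)-b)/\alpha}\Big)\1\Big\{\uV(z)\ge-L,\ \min_{n/2\le i\le n}V(z_i)<b\Big\}.
\]
Fix $\varepsilon\in(0,1)$, and let $\Gamma'_n$ be the set of points $A_n(1+\varepsilon)^i$, $i\ge0$, that do not exceed $2A_n'$. The proposition rests on three lemmas.

\begin{lem}\label{L:bar}
$R_n\to0$ in probability.
\end{lem}

\begin{lem}\label{L:last}
$\E\max_{\alpha\in\Gamma'_n}|Z(f_\alpha)-Z(f_\alpha^{[n']})|\to0$.
\end{lem}

\begin{lem}\label{L:first}
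$\max_{\alpha\in\Gamma'_n}|Z(f_\alpha^{[n']})-c_FD_\infty|\to0$ a.s.\ on $\Omega_L$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{P:strong}]
By Lemmas \ref{L:last} and \ref{L:first}, $Z(f_\alpha)\to c_FD_\infty$ uniformly on $\Gamma'_n$, in probability on $\Omega_L$. Because of the second barrier, $\alpha^2Z(f_\alpha)$ is nondecreasing in $\alpha$. Passing from $\Gamma'_n$ to $[A_n,A_n']$ thus costs a factor of at most $(1+\varepsilon)^2$. As $\varepsilon$ is arbitrary, Lemma \ref{L:bar} completes the proof.
\end{proof}

\subsection{Introducing the second barrier}

\begin{proof}[Proof of Lemma \ref{L:bar}]
For integers $0\le j\le n/2$ and $m\ge0$, let $E_{j,m}$ be the set of particles $u$ of generation $n-j$ such that
\[
\uV(u)\ge-L\quad\text{and}\quad V(u)=\min_{n/2\le i\le n-j}V(u_i)\in[b-m-1,b-m).
\]
Let $p_{j,m}$ be the probability of the corresponding event for $S$. It vanishes if $m>b+L$. If $j\le n/4$, then $p_{j,m}\le Cn^{-3/2}$, by \eqref{R3} with $\lambda=2/3$ and second barrier at $\max(b-m-1,-L)$. If $j>n/4$, then $p_{j,m}\le Cn^{-3/2}\log n$ by \eqref{R2}. In both cases, $n^{3/2}p_{j,m}\le C\log(j+2)$.

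Fix $K>0$ and consider the pairs with $m>K+2\log\br j$. For large $n$, only those with $j\le n/4$ can have $p_{j,m}>0$, and for them $\E[\#E_{j,m}]\le\e^{b-m}p_{j,m}\le C\e^{-m}$. So, outside an event of probability $C\e^{-K}$, all these sets are empty.

In that case, every particle counted in $R_n$ has an ancestor in some $E_{j,m}$ with $m\le K+2\log\br j$, and its lineage does not go below the position of this ancestor afterwards. The expected contribution of such particles is at most
\[
C\sum_{j\ge0}\ \sum_{m\le K+2\log\br j}\log(j+2)\,\e^{(m+1)/A_n}\,\E\Big[\sup_{\alpha\ge A_n}\alpha^{-2}\e^{-S_j/\alpha};\uS_j\ge0\Big].
\]
The supremum is bounded by $A_n^{-2}$ and by $C\br{S_j}^{-2}$. Using \eqref{R2} for $S_j\le\sqrt j$ and \eqref{R1} for $S_j>\sqrt j$, we find $\E[\br{S_j}^{-2};\uS_j\ge0]\le C\br j^{-3/2}\log(j+2)$. Once $A_n\ge8$, the double sum is therefore at most
\[
C_K\sum_{j\ge0}\br j^{1/4}\log^2(j+2)\,\min\big(A_n^{-2},\ \br j^{-3/2}\log(j+2)\big).
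\]
This tends to $0$ by dominated convergence. Finally, let $K\to\infty$.
\end{proof}

\subsection{The last generations}

\begin{proof}[Proof of Lemma \ref{L:last}]
For $n'\le|u|<n$, write $j=n-|u|-1$ and $y=V(u)-b$. We apply Lemma \ref{L:max} with $q=2$ and
\[
\xi_u(\alpha)=\sum_{v\succ u}\e^{-V(v)}f_\alpha^{[|v|]}(v)\quad(\alpha\in\Gamma'_n),\qquad G_u=\{\ell_u\le\br y\}.
\]
The vector $\xi_u$ vanishes unless the lineage of $u$ respects both barriers, in which case we call $u$ admissible. With $\Delta_v=V(v)-V(u)$,
\begin{equation}\label{xib}
0\le\xi_u(\alpha)\le n^{3/2}\e^{-V(u)}\sum_{v\succ u}\e^{-\Delta_v}\chi_{j,\alpha}(y+\Delta_v).
\end{equation}
By \eqref{R3}, for $n'\le k<n$ and $m\ge0$,
\begin{equation}\label{dens}
n^{3/2}\,\E\sum_{|u|=k}\e^{-V(u)}\1\{u\text{ admissible},\ y\in[m,m+1)\}\le C\br m.
\end{equation}

Set $Q_n(w)=\sum_{j\ge0}\min(A_n^{-2},\br w\br j^{-3/2},\br w^{-2})$. Splitting the sum at $j=\br w^2$ shows that $Q_n\le C$, and $Q_n(w)\to0$ for each $w$. By \eqref{xib}, \eqref{dens} and Lemma \ref{L:chi},
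\[
\E\sum_u\|\xi_u\|_\infty\1_{G_u^c}\le C\sum_{m\ge0}\br m\,\E\Big[\1_{\ell>\br m}\sum_{|v|=1}\e^{-V(v)}Q_n(m+V(v))\Big].
\]
Since $\E[X\ell^2]<\infty$, this tends to $0$ by dominated convergence.

For the other term, we square \eqref{xib}. We use the first bound of Lemma \ref{L:chi} in one factor and the second bound in the other. As $n^{3/2}\e^{-V(u)}=\e^{-y}$ and $X_u\le\e^{\br y/4}$ on $G_u$,
\[
\xi_u(\alpha)^2\1_{G_u}\le Cn^{3/2}\e^{-V(u)}\,\alpha^{-2}\br j^{-3/2}\,\br y\e^{-3y/4}(X_u+\tX_u).
\]
By \eqref{dens},
\[
\E\sum_u\|\xi_u\|_2^2\1_{G_u}\le C\sum_{\alpha\in\Gamma'_n}\alpha^{-2}\sum_{j\ge0}\br j^{-3/2}\sum_{m\ge0}\br m^2\e^{-3m/4}\le C_\varepsilon A_n^{-2}\longrightarrow0.\qedhere
\]
\end{proof}

\subsection{The first generations}

\begin{proof}[Proof of Lemma \ref{L:first}]
We check the hypotheses of Proposition \ref{P:conc}(ii) for the $O(\log n)$ functionals $f_\alpha^{[n']}$. The computation is similar to the first moment estimate in \cite[Section 5.3]{Pain}.

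Let $k\le n'$, $j=n-k$ and $x=s_k$. Keep the second barrier only from time $k+j/2$ on. Then \eqref{R3} gives
\begin{equation}\label{dom}
f_\alpha^{[k]}(s)\le C\br x\,\alpha^{-2}\sum_{m\ge0}\br m\e^{-m/\alpha}\le C\br x,
\end{equation}
where the term of index $m$ accounts for $S_j-b\in[m,m+1)$. So the functionals are $C$-dominated.

Now let $k=k_n$, let $(s_0,\dots,s_k)$ be regular, and let $x\to\infty$. Fix $\theta\in(0,1)$. By the termwise bound in \eqref{dom}, endpoints with $S_j-b\notin[\theta\alpha,\alpha/\theta]$ contribute at most $(C\theta+o(1))x$ to $f_\alpha^{[k]}(s)$. Cut the remaining range into intervals $[y,y+d)$. On all of them, $y\to\infty$ and $x+y+b=o(\sqrt n)$. Two adjustments are needed before we can apply \eqref{exc}.

First, the second barrier starts at a step between $j/4$ and $3j/4$. Since $F\ge0$ and the limit in \eqref{exc} does not depend on $\lambda$, we can use $\lambda=1/4$ for a lower bound and $\lambda=3/4$ for an upper bound.

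Second, $F$ is evaluated at the full path $\mathbf s$ rather than at $\mathbf S^{(j)}$. Consider the piecewise linear time change that fixes $0$ and sends $i/j$ to $(k+i)/n$ for $1\le i\le j$. It shows that the Skorokhod distance between the two paths is at most $Ck^3/\sqrt n+(k/n)\|\mathbf S^{(j)}\|_\infty$. For large $n$, the values of $F$ thus differ by at most $\min(1,\theta(1+\|\mathbf S^{(j)}\|_\infty))$. This is a bounded Lipschitz function of $\mathbf S^{(j)}$, so \eqref{exc} applies to it too, and its mean under the excursion law is $O(\theta)$.

Summing over the intervals, we get, uniformly in $\alpha\in\Gamma'_n$,
\[
\frac{f_\alpha^{[k]}(s)}{x}=c_F\int_\theta^{1/\theta}r\e^{-r}\,dr+O(\theta)+o(1).
\]
Letting $\theta\to0$ shows that $f^{[k]}_\alpha(s)/x\to c_F$, as required.
\end{proof}

\appendix
\section{Proofs of the random walk lemmas}

\begin{proof}[Proof of Lemma \ref{L:tilt}]
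Write $\psi=\psi(t)$, and let $p$ be the left-hand side of \eqref{Tc}. Stopping the martingale $\e^{tS_i-i\psi}$ at $\tau\wedge j$ gives
\[
tp=\e^{tx}-\E_x[\e^{tS_\tau-\tau\psi};\tau\le j]-\e^{-j\psi}\P_x(\tau>j).
\]
Since $1-\e^{-(\tau\wedge j)\psi}=(1-\e^{-\psi})\sum_{i<j}\e^{-i\psi}\1_{\tau>i}$, this can be rewritten as
\begin{equation}\label{id}
tp=(\e^{tx}-1)+\E_x\big[(1-\e^{tS_\tau})\e^{-\tau\psi};\tau\le j\big]+(1-\e^{-\psi})\sum_{i<j}\e^{-i\psi}\P_x(\tau>i).
\end{equation}
The last two terms lie in $[0,1]$. By \eqref{over} and \eqref{R1}, they are also at most $Ct\br x$. Therefore $|p|\le Cm_t(x)\e^{tx}$. As $|g_t(y)|\le g_t(y)+2L$ for $y\ge-L$, we obtain \eqref{Ta}. The identity $\P_x^t(\tau>j)=\e^{-tx}(tp+\e^{-j\psi}\P_x(\tau>j))$ then gives \eqref{Tb}.

To prove \eqref{Tc}, divide \eqref{id} by $tx$. The first term tends to $1$, and the second tends to $0$ by \eqref{over}. In the third, the indices $i\le x/t$ contribute $O(\sqrt{tx})$ by \eqref{R1}. For $i>x/t$ we have $x/\sqrt i\to0$, so \eqref{meander} gives $\P_x(\tau>i)\sim c_*x/\sqrt i$ uniformly. Up to $o(1)$, the third term divided by $tx$ is thus
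\[
\frac{c_*\psi}{t}\int_0^j\frac{\e^{-r\psi}}{\sqrt r}\,dr=\frac{c_*\sqrt{\pi\psi}}{t}\big(2\Phi(\sqrt{2j\psi})-1\big).
\]
Since $\psi\sim\sigma^2t^2/2$, this equals $2\Phi(\sigma t\sqrt j)-1+o(1)$, uniformly in $j$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:chi}]
The first bound is clear, and the second follows from \eqref{R2}. For the third, we may assume $y\ge8$. The event $S_j>y/2$ contributes at most $\alpha^{-2}\e^{-y/2\alpha}\le Cy^{-2}$. Since $\alpha^{-2}\sum_m\br m\e^{-m/\alpha}\le C$, it suffices to show that, for integers $0\le m\le y/2$,
\begin{equation}\label{far}
\P_y(\uS_j\ge0,\ S_j\in[m,m+1])\le C\br m y^{-2}.
\end{equation}

Let $S'$ be the walk with opposite steps, started at $m+1$, and let $\tau'$ be its entrance time into $(-\infty,0)$. The bounds \eqref{R1} hold for $S'$ as well. By time reversal, the probability in \eqref{far} is at most $\P(\tau'>j,\ S'_j\in[y,y+1])$. Let $i=\lfloor j/2\rfloor$. On this event, at least one of the increments $S'_i-S'_0$ and $S_j'-S_i'$ is at least $y/8$.

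In the first case, Chebyshev's inequality for the stopped walk and \eqref{R1} give
\[
\P(\tau'>i,\ S_i'-S'_0\ge y/8)\le Cy^{-2}\,\E[\tau'\wedge i]\le Cy^{-2}\br m\br j^{1/2}.
\]
Given the first $i$ steps, the walk then ends in $[y,y+1]$ with probability at most $C\br j^{-1/2}$.

In the second case, we condition on $S_j'-S'_i$, which is at least $y/8$ with probability at most $Cjy^{-2}$. The two bounds in \eqref{R1}, combined by the Markov property at time $\lfloor i/2\rfloor$, give $\sup_w\P(\tau'>i,\ S_i'\in[w,w+1])\le C\br m/\br j$. Both cases therefore contribute at most $C\br my^{-2}$, which proves \eqref{far}.
\end{proof}

\end{document}
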